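\documentclass[3p]{elsarticle}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\pOt}{{\partial\Omega_t}}
\newcommand{\p}{\partial}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\Rp}{\mathbb R^n\setminus\{0\}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
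\newcommand{\wtX}{\widetilde X}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Exponential dichotomies and removable singularities for elliptic equations\\ on general shrinking domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck, Cox, Jones, Latushkin and Sukhtayev rewrote a semilinear elliptic equation as an ill-posed evolution equation for Cauchy data on a family of domains that shrinks to a point. An exponential dichotomy for the linearized equation has been available only when the domains are balls. We construct one for every family in their framework, and for matrix potentials in $L^{n/2}$ (in $L^p$, $p>1$, when $n=2$). We determine exactly the scalings for which a dichotomy exists, the best rates, and the scalings for which the unstable subspace is the space of Cauchy data. For $n\geq3$ the exponent $n/2$ cannot be lowered. We also replace their removable singularity theorem by necessary and sufficient conditions, with optimal asymptotic bounds.
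\end{abstract}

\begin{keyword}
spatial dynamics \sep exponential dichotomy \sep Calder\'on projection \sep removable singularity
\MSC[2010] 34D09 \sep 35J67 \sep 35A24 \sep 35J61
\end{keyword}

\end{frontmatter}

\section{Introduction}
When $V(x)$ tends to a positive constant as $x\to-\infty$, the phase plane of
\[
u_x=v,\qquad v_x=V(x)u
\]
splits into a line of solutions that decay backward and a line of solutions that decay forward. Such a splitting is called an exponential dichotomy. On a cylinder $\bbR\times\Omega'$ the equation $\Delta u=Vu$ has the same form, with $V-\Delta_y$ in place of $V$. The initial value problem is then ill-posed, and the dichotomies of Peterhof, Sandstede and Scheel \cite{PSS} serve as a substitute for a flow. They are a basic tool in the spatial dynamics that began with Kirchg\"assner \cite{K82}.

Beck, Cox, Jones, Latushkin and Sukhtayev \cite{B1} carried this point of view over to bounded domains. They showed that
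\begin{equation}\label{PDE}
\Delta u+F(x,u)=0
\end{equation}
corresponds to an evolution equation for the Cauchy data of $u$ on the boundaries of domains $\Omega_t$ that shrink to a point as $t\to0$. Their main theorem gives a growth condition at $t=0$ under which a trajectory comes from a solution on the whole domain, and a different decay estimate in the converse direction. For the linear equation
\begin{equation}\label{LPDE}
\Delta u=V(x)u
\end{equation}
they identified the unstable subspace with the space of Cauchy data, \emph{assuming} that a dichotomy exists. They proved existence for balls and H\"older continuous $V$ in \cite{B2}, and left general domains open.

We settle this question. For every family of domains considered in \cite{B1}, and for potentials of critical integrability, a dichotomy exists if and only if the scaling parameter avoids an explicit set of integers. We also put the main theorem of \cite{B1} into an optimal form, in which the conditions at $t=0$ are both necessary and sufficient.

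\subsection*{Outline of the paper}
Section \ref{sec:example} explains the difficulty, and the way around it, for harmonic functions on an ellipsoid. The results are stated and compared with earlier work in Section \ref{sec:results}. Section \ref{sec:geo} collects the geometric estimates. In Section \ref{sec:evolution} we relate the evolution equation to the PDE and prove the first removability theorem. In Section \ref{sec:dichotomy} we construct the dichotomy, identify its unstable subspace, and apply it to semilinear equations.

\section{A motivating example: harmonic functions on an ellipsoid}\label{sec:example}
Let $\Omega\subset\bbR^n$, $n\geq2$, be an ellipsoid centered at the origin, and let $\Omega_t=t\Omega$. Given a harmonic function $u$ and a number $\alpha$, consider the rescaled Cauchy data
\[
h(\tau)(y)=\big(t^\alpha u(ty),\,t^{1+\alpha}\p_\nu u(ty)\big),\qquad y\in\pO,\quad t=e^\tau.
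\]
If $u$ is homogeneous of degree $\mu$, then $h(\tau)=e^{(\alpha+\mu)\tau}h(0)$. The possible degrees form the set
\[
\Sigma=\{0,1,2,\dots\}\cup\{2-n,1-n,-n,\dots\}.
\]
Let $d_\mu$ be the dimension of the space of scalar harmonic functions on $\Rp$ that are homogeneous of degree $\mu$. When $n=2$ we count $\log|x|$ as having degree $0$, so that $d_0=2$.

This suggests a dichotomy for $-\alpha\notin\Sigma$. For a ball it is obtained by expanding in these modes. For any other ellipsoid the expansion can diverge. Indeed, the fundamental solution with a pole at $x_0\notin\overline\Omega$ is harmonic near $\overline\Omega$, but its expansion in homogeneous polynomials diverges for $|x|>|x_0|$, and this region may meet $\pO$.

Layer potentials give a splitting that needs no expansion on $\pO$. For $n\geq3$, any pair of boundary functions is the jump in Cauchy data of a function that is harmonic off $\pO$ and decays at infinity. The interior part of this function is a backward trajectory and its exterior part is a forward trajectory. They decay at the rates $\alpha$ and $n-2-\alpha$ if $0<\alpha<n-2$. We will solve the same transmission problem in general, using a Green's operator adapted to $\alpha$ and $V$.

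\section{Definitions and results}\label{sec:results}
We use the setting of \cite{B1}, and refer to results there by their numbers in the arXiv version. Throughout, $n\geq2$.

\begin{hypothesis}\label{hyp:geo}
The function $\psi\in C^3(\bbR^n)$ is proper, and its only critical point is a nondegenerate minimum $\psi(0)=0$. The vector field $\wtX$ is $C^2$ on $\Rp$ and satisfies $\nabla\psi\cdot\wtX=2\psi$. Near the origin,
\begin{equation}\label{Xbound}
|D^k(\wtX(x)-x)|\leq C|x|^{2-k},\qquad k=0,1,2.
\end{equation}
\end{hypothesis}

The conditions on $\psi$ are those of \cite[Hypothesis 3.1]{B1}. We check in Section \ref{sec:flow} that the vector field constructed there always satisfies \eqref{Xbound}, so nothing has been added. Set
\[
\Omega_t=\{\psi<t^2\},\qquad \Omega_{a,b}=\{a^2<\psi<b^2\},\qquad \Omega=\Omega_1,
\]
and let $\varphi_t$ be the flow of $\wtX$ at time $\log t$. Then $\psi\circ\varphi_t=t^2\psi$, so $\varphi_t(\Omega)=\Omega_t$. On $\pOt$ write $t^{-1}\wtX=\sigma\nu+\gamma$, where $\nu$ is the outward unit normal, $\gamma$ is tangential and $\sigma=2\sqrt\psi/|\nabla\psi|$. The Cauchy data of $u$ are
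\[
\Tr_tu=(f(t),g(t))=\big(u\circ\varphi_t,\,(\p_\nu u)\circ\varphi_t\big)\big|_\pO\in\cH=H^{1/2}(\pO)\oplus H^{-1/2}(\pO).
\]
We write $\|\cdot\|_s$ for the norm of $H^s(\pO)$. The evolution equation of \cite{B1} is
\begin{equation}\label{ODE}
\frac{df}{dt}=T_tf+\sigma_tg,\qquad \frac{dg}{dt}=-\sigma_tF_t(f)-L_tf+(T_t-\sigma_tH_t)g.
\end{equation}
Here $\sigma_t$, $H_t$, $F_t$, $T_t$ and $L_t$ are the pullbacks by $\varphi_t$ of $\sigma$, the mean curvature $\dv\nu$, the nonlinearity $F$, and the operators $\gamma\cdot\nabla^\pOt$ and $\dv^\pOt(\sigma\nabla^\pOt\,\cdot\,)$.

Since $F$ may be discontinuous in $x$, we interpret \eqref{ODE} weakly. Let $r=2n/(n+2)$ if $n\geq3$. If $n=2$, then $r$ denotes some exponent in $(1,2)$.

\begin{definition}\label{def:sol}
Let $J\subset(0,\infty)$ be an interval with interior $J^\circ$. A pair $(f,g)\in C^0(J,\cH)$ is a \emph{solution} of \eqref{ODE} if, on $J^\circ\times\pO$, we have $f\in H^1_\loc$, $g\in L^2_\loc$, $F_t(f)\in L^r_\loc$, and \eqref{ODE} holds in the sense of distributions. The associated function $u$ is defined by $u(\varphi_t(y))=f(t)(y)$. A solution on $(0,T)$ is \emph{regular} if, for some $b>0$, we have $u\in H^1(\Omega_b)$, $F(\cdot,u)\in L^2(\Omega_b)$, and \eqref{PDE} holds weakly on $\Omega_b$.
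\end{definition}

The solutions of \cite[Definition 3.3]{B1} are solutions in this sense. For \eqref{LPDE} with $V$ continuous the two notions agree; see Proposition \ref{prop:equiv}.

Our first result concerns an arbitrary real nonlinearity. Let $\Gamma(t)=t^{2-n}$ for $n\geq3$ and $\Gamma(t)=\log(1/t)$ for $n=2$. Let $\rho_k(t)$ equal $1$, $|\log t|^{1/2}$ or $t^{k-n/2}$ according as $n<2k$, $n=2k$ or $n>2k$.

\begin{theorem}\label{thm:remove}
For a solution $(f,g)$ of \eqref{ODE} on $(0,T)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $(f,g)$ is regular;
\item[(b)] $F(\cdot,u)$ is square integrable near the origin and $\liminf_{t\to0}t^{n-1}\|g(t)\|_{-1/2}=0$;
\item[(c)] $F(\cdot,u)$ is square integrable near the origin and $\liminf_{t\to0}\|f(t)\|_{1/2}/\Gamma(t)=0$.
\end{enumerate}
In this case, as $t\to0$,
\begin{equation}\label{rates}
\|f(t)\|_{3/2}=O(\rho_2(t)),\qquad \|g(t)\|_{1/2}=o(\rho_1(t)),
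\end{equation}
and the first $O$ is $o$ if $n\geq4$. For general $F$, neither $\rho_k$ can be replaced by a function that is $o(\rho_k)$, even if the norms of $\cH$ are used.
\end{theorem}

In \cite[Theorem 3.8]{B1} the sufficient condition is that $t^\vartheta\|f\|_{1/2}+t^{n-\vartheta-1}\|g\|_{-1/2}$ be bounded for some $\vartheta\in(0,n/2)$. The bound on $g$ alone already gives the limit in (b), for any $\vartheta>0$. The converse estimate there is $\|f\|_{1/2}+\|g\|_{-1/2}=o(t^{1-n/2})$ for $n\geq3$. Thus \eqref{rates} gains a derivative in both components and, for $n\geq5$, a full power of $t$ in the first.

\begin{rem}
The integrability of $F(\cdot,u)$ is used in the proof of \cite[Theorem 3.8]{B1}, although it is not listed in the statement. It cannot be dropped. For $n\geq3$ the function $u=|x|^{1-n/2}$ solves $\Delta u+\frac{(n-2)^2}{4}u^{(n+2)/(n-2)}=0$ away from the origin, satisfies the above bound with $\vartheta=n/2-1$, and is not in $H^1$.
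\end{rem}

For nonlinearities of at most critical growth, the size of the Cauchy data decides regularity with no integrability assumption.

\begin{theorem}\label{thm:nonlinear}
Let $n\geq3$, and let $F$ be a real Carath\'eodory function with $|F(x,z)|\leq C(1+|z|^q)$, where $1<q\leq\frac{n+2}{n-2}$. Define
\[
\Theta(t)=\begin{cases}t^{2-n},&q<\frac n{n-2},\\ t^{2-n}|\log t|^{-(n-2)/2},&q=\frac n{n-2},\\ t^{-2/(q-1)},&q>\frac n{n-2}.\end{cases}
\]
A solution of \eqref{ODE} on $(0,T)$ is regular if and only if $\|f(t)\|_{1/2}+t\|g(t)\|_{-1/2}=o(\Theta(t))$ as $t\to0$. For no $q$ can $o$ be replaced by $O$.
\end{theorem}

We deduce this from the linear theory, which is the main part of the paper. In \eqref{LPDE} we allow $u$ to take values in $\bbC^N$ and $V$ to be any $N\times N$ matrix function on $\Omega$, extended by zero to $\bbR^n$. If $V$ is real, all constructions can be carried out over $\bbR$. Let $p=n/2$ if $n\geq3$, and fix any $p>1$ if $n=2$, in which case we take $r<p$. Let $A_j=\{e^{j-1}<|x|<e^{j+1}\}$ for $j\in\mathbb Z$.

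\begin{hypothesis}\label{hyp:V}
The numbers $\omega_j=e^{(2-n/p)j}\|V\|_{L^p(A_j)}$ are finite and tend to $0$ as $j\to-\infty$.
\end{hypothesis}

This holds for every $V\in L^p(\Omega)$. It also holds if $V$ is bounded away from the origin and $V=o(|x|^{-2})$. We put $\Lambda(\tau_1,\tau_2)=\sum_{\tau_1\leq j\leq\tau_2}\omega_j$.

For $F=-Vu$, $t=e^\tau$ and $h(\tau)=(t^\alpha f(t),t^{1+\alpha}g(t))$, the system \eqref{ODE} becomes
\begin{equation}\label{RODE}
\frac{dh}{d\tau}=\begin{pmatrix}\alpha+tT_t&\sigma_t\\ t^2(\sigma_tV_t-L_t)&1+\alpha+t(T_t-\sigma_tH_t)\end{pmatrix}h,
\end{equation}
where $V_t=V\circ\varphi_t$. Its solutions are by definition the rescaled solutions of \eqref{ODE}. The next definition is \cite[Definition 6.1]{B1}.

\begin{definition}\label{def:ED}
An \emph{exponential dichotomy} for \eqref{RODE} on $(-\infty,0]$, with rates $\eta^u,\eta^s>0$, is a norm continuous family of projections $P^u(\tau)=I-P^s(\tau)$ on $\cH$ with the following property. For all $\tau_0\leq0$ and $z\in\cH$ there are solutions $h^u(\cdot\,;\tau_0,z)$ on $(-\infty,\tau_0]$ and $h^s(\cdot\,;\tau_0,z)$ on $[\tau_0,0]$ such that, for $*\in\{u,s\}$,
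\[
h^*(\tau_0;\tau_0,z)=P^*(\tau_0)z,\qquad h^*(\tau;\tau_0,z)\in\ran P^*(\tau),\qquad \|h^*(\tau;\tau_0,z)\|_\cH\leq Ke^{-\eta^*|\tau-\tau_0|}\|z\|_\cH,
\]
with $K$ independent of $\tau$, $\tau_0$ and $z$.
\end{definition}

For $-\alpha\notin\Sigma$ let $\mu^-<-\alpha<\mu^+$ be the two neighbors of $-\alpha$ in $\Sigma$. We call a pair of rates \emph{admissible} if
\begin{equation}\label{admissible}
0<\eta^u\leq\alpha+\mu^+,\qquad 0<\eta^s\leq-\alpha-\mu^-,
\end{equation}
where an upper bound is required to be strict if $n=2$ and the number $\mu^\pm$ in it is $0$.

\begin{theorem}\label{thm:ED}
Assume Hypotheses \ref{hyp:geo} and \ref{hyp:V}. Then \eqref{RODE} has an exponential dichotomy on $(-\infty,0]$ if and only if $-\alpha\notin\Sigma$. In that case the projections can be chosen so that:
\begin{enumerate}
\item[(a)] for every admissible pair of rates there are constants $K$ and $M$ with
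\begin{equation}\label{EDbound}
\begin{aligned}
\|h^u(\tau;\tau_0,z)\|_\cH&\leq Ke^{-\eta^u(\tau_0-\tau)+M\Lambda(\tau,\tau_0)}\|z\|_\cH,&&\tau\leq\tau_0,\\
\|h^s(\tau;\tau_0,z)\|_\cH&\leq Ke^{-\eta^s(\tau-\tau_0)+M\Lambda(\tau_0,\tau)}\|z\|_\cH,&&\tau_0\leq\tau\leq0;
\end{aligned}
\end{equation}
\item[(b)] $P^u(\tau)$ converges in norm as $\tau\to-\infty$, to a limit that does not depend on $V$.
\end{enumerate}
No dichotomy has a rate that exceeds the corresponding upper bound in \eqref{admissible}.
\end{theorem}

Since $\omega_j\to0$, all rates strictly below the bounds in \eqref{admissible} are achieved. If $\sum\omega_j<\infty$, for instance if $V\in L^s(\Omega)$ with $s>n/2$ and $s\geq p$, then all admissible rates are achieved.

For $t=e^\tau\leq1$ define
\[
E^u_\alpha(t)=\{(t^{-\alpha}z_1,t^{-1-\alpha}z_2):z\in\ran P^u(\tau)\},\qquad K_t=\{u\in H^1(\Omega_t):\Delta u=Vu\text{ in }\Omega_t\}.
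\]

\begin{theorem}\label{thm:unstable}
Assume Hypotheses \ref{hyp:geo} and \ref{hyp:V}. Let $-\alpha,-\alpha'\notin\Sigma$ and $0<t\leq1$.
\begin{enumerate}
\item[(a)] For every dichotomy, $E^u_\alpha(t)$ is the set of values at $t$ of solutions on $(0,t]$ for which $\|f(s)\|_{1/2}+s\|g(s)\|_{-1/2}=O(s^{-\alpha})$ as $s\to0$.
\item[(b)] If $\alpha<\alpha'$, then $E^u_\alpha(t)\subset E^u_{\alpha'}(t)$ with codimension $N\sum d_\mu$, summed over $\mu\in\Sigma\cap(-\alpha',-\alpha)$.
\item[(c)] If $n\geq3$, then $E^u_\alpha(t)=\Tr_t(K_t)$ if and only if $0<\alpha<n-2$.
\item[(d)] If $n=2$, $V\in L^p(\Omega)$ and $-1<\alpha<0<\alpha'<1$, then $E^u_\alpha(t)\subset\Tr_t(K_t)\subset E^u_{\alpha'}(t)$, and both inclusions have codimension $N$. In particular, no unstable subspace equals $\Tr_t(K_t)$.
\end{enumerate}
\end{theorem}

The integrability of $V$ is optimal on the Lebesgue scale.

\begin{prop}\label{prop:sharp}
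Let $n\geq3$. For every $\psi$ there is a real scalar potential, continuous on $\overline\Omega\setminus\{0\}$ and in $L^s(\Omega)$ for all $s<n/2$, such that \eqref{RODE} has no exponential dichotomy for any $\alpha$.
\end{prop}

The closest earlier result is that of \cite{B2}. It gives a dichotomy for $\psi=|x|^2$, H\"older continuous $V$ and $-\alpha\notin\Sigma$, and identifies the unstable subspace for $0<\alpha<n-2$ when $V$ is smooth near the origin. It also covers some spaces smoother than $\cH$, which we do not consider. The proof uses the perturbation theorem of \cite{PSS}, whose hypotheses fail for other domains, as noted in \cite[Section 6]{B1}. More recently, Beck, Goh and Haslam-Hyde \cite{BGH} constructed a dichotomy at spatial infinity, again for spheres. For general domains, \cite[Theorem 6.2]{B1} assumes a dichotomy, conditions on its rates, and $V\in C^{\lfloor n/2\rfloor,1}$ near the origin. Theorems \ref{thm:ED} and \ref{thm:unstable} remove these assumptions.

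Our proof combines several established ideas. The weighted theory of the Laplacian is due to Kondrat'ev \cite{Ko}; see also \cite{LM}. Perturbation estimates with a factor like $e^{M\Lambda}$ are developed by Kozlov and Maz'ya \cite{KM}. Obtaining a projection onto Cauchy data from an invertible extension of the operator is the method of Calder\'on and Seeley \cite{Se}; see \cite{BLZ} for its continuity properties. The link between Fredholm operators and dichotomies is familiar on cylinders \cite{SS,LP}. The proof of Theorem \ref{thm:remove} rests on the classical Laurent expansion \cite[Chapter 10]{ABR}. The thresholds $\Theta$ are known from the pointwise theory of positive solutions of $\Delta u+u^q=0$ \cite{Li,GS,Av}; the point of Theorem \ref{thm:nonlinear} is that the same thresholds govern the phase space norm.

We use one deep result, the unique continuation principle:
\begin{itemize}
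\item[(UC)] If $O\subset\bbR^n$ is open and connected, $V\in L^p_\loc(O)$, and $u\in H^1_\loc(O)$ solves \eqref{LPDE} and vanishes on a nonempty open set, then $u=0$.
\end{itemize}
Such a $u$ lies in $W^{2,r}_\loc$, and (UC) is due to Jerison and Kenig \cite{JK} for $n\geq3$. For $n=2$ see \cite{ABG,Sa}. These papers treat scalar functions. Their proofs use only $|\Delta u|\leq|V||u|$ and a weighted inequality for $\Delta$, which can be applied to each component, so they cover systems as well.

\section{Geometric preliminaries}\label{sec:geo}

\subsection{The rescaled flow}\label{sec:flow}
The vector field of \cite[Lemma 4.1]{B1} is $C^2$ away from the origin, and near the origin it is
\[
\wtX(x)=x+m(x)\frac{\nabla\psi}{|\nabla\psi|^2},\qquad m=2\psi-x\cdot\nabla\psi.
\]
We have $m(0)=0$, $\nabla m(0)=0$ and $\p_i\p_jm=-x\cdot\nabla\p_i\p_j\psi$, so $|D^km|\leq C|x|^{3-k}$ for $k\leq2$. Nondegeneracy gives $|D^k(\nabla\psi/|\nabla\psi|^2)|\leq C|x|^{-1-k}$ for $k\leq2$, and \eqref{Xbound} follows.

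\begin{lemma}\label{lem:flow}
On each closed shell $\overline{\Omega_{a,b}}$ with $a>0$, the maps $\Phi_t=t^{-1}\varphi_t$ converge in $C^2$ as $t\to0$ to an embedding $\Phi_0$. This embedding maps $\pO$ onto an ellipsoid.
\end{lemma}

\begin{proof}
We have $\Phi_1=\id$ and $\p_t\Phi_t=Y_t\circ\Phi_t$, where $Y_t(x)=t^{-2}(\wtX(tx)-tx)$. Since $\psi\circ\varphi_t=t^2\psi$ and $\psi\asymp|x|^2$ on bounded sets, the images of the shell stay in a compact subset of $\Rp$ for $0<t\leq1$. By \eqref{Xbound}, the fields $Y_t$ are uniformly bounded in $C^2$ there and uniformly Lipschitz on balls. Gronwall's inequality bounds $\Phi_t$, and hence $\p_t\Phi_t$, in $C^2$. It also gives $|\Phi_t(y)-\Phi_t(y')|\geq c|y-y'|$. This proves convergence to an embedding.

Passing to the limit in $t^{-2}\psi(t\Phi_t)=\psi$ gives $Q\circ\Phi_0=\psi$, where $Q(x)=\frac12\nabla^2\psi(0)x\cdot x$. So $\Phi_0(\pO)$ is an open and closed subset of the connected hypersurface $\{Q=1\}$.
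\end{proof}

In particular, $\pO$ and all the shells $\Omega_{a,b}$ are connected. Composition with $\Phi_t$ preserves Lebesgue norms, and Sobolev norms of order at most two, up to constants that are uniform for $0<t\leq1$.

Let $a_t$ be the surface Jacobian of $\varphi_t\colon\pO\to\pOt$. Then $t^{1-n}a_t$ is the surface Jacobian of $\Phi_t$, so it converges in $C^1(\pO)$ to a positive function. Hence
\begin{equation}\label{at}
\|a_tg\|_{-1/2}\asymp t^{n-1}\|g\|_{-1/2}.
\end{equation}
The normals $\nu\circ\varphi_t$ also converge in $C^1(\pO)$. Finally, $(t,y)\mapsto\varphi_t(y)$ is a $C^2$ diffeomorphism of $(0,\infty)\times\pO$ onto $\Rp$ with Jacobian $\sigma_ta_t$, and the first variation of area \cite[Lemma 4.8]{B1} reads
\begin{equation}\label{firstvar}
\p_ta_t=a_t\big(\sigma_tH_t+(\dv^\pOt\gamma)\circ\varphi_t\big).
\end{equation}

\subsection{Traces}
All pairings below are bilinear. Fix a bounded extension operator $\cE\colon H^{1/2}(\pO)\to H^1_0(\Omega_{1/2,2})$ and put $\cE_t\phi=(\cE\phi)\circ\varphi_t^{-1}$. If $u\in H^1(\Omega_{t/2,t})$ and $\Delta u\in L^r$, the normal derivative is defined by Green's formula,
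\begin{equation}\label{green}
\langle a_tg(t),\phi\rangle=\int_{\Omega_{t/2,t}}\big(\nabla u\cdot\nabla\cE_t\phi+\Delta u\cdot\cE_t\phi\big).
\end{equation}
On the outer collar $\Omega_{t,2t}$ the same formula is used with a minus sign. The result does not depend on the extension, so thinner collars may also be used. Solutions on adjacent shells join to form a solution if and only if their Cauchy data agree on the common boundary.

Write $u^t(x)=u(tx)$, and let $D_t$ be $t^{-1}\Omega_{t/2,t}$ or $t^{-1}\Omega_{t,2t}$. Pulling back by $\Phi_t$ and using \eqref{at}, we obtain
\begin{gather}
\|f(t)\|_{1/2}+t\|g(t)\|_{-1/2}\leq C\big(\|u^t\|_{H^1(D_t)}+\|\Delta u^t\|_{L^r(D_t)}\big),\label{trace1}\\
\|f(t)\|_{3/2}\leq C\|u^t\|_{H^2(D_t)},\qquad \|g(t)\|_{1/2}\leq C\|(\nabla u)^t\|_{H^1(D_t)},\label{trace2}
\end{gather}
uniformly for $0<t\leq1$. For a solution of \eqref{LPDE} under Hypothesis \ref{hyp:V}, the H\"older and Sobolev inequalities allow the last term in \eqref{trace1} to be dropped.

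If $u\in H^1(\Omega_{a,b})$ and $\Delta u\in L^r(\Omega_{a,b})$, with $a>0$, then $\Tr_tu$ is continuous in $\cH$ on $[a,b]$. To see this, pull \eqref{green} back to a fixed collar, and use that composition with $\varphi_t$ is strongly continuous in $t$ on $H^1$, $L^2$ and $L^r$.

\section{Evolution of the boundary data}\label{sec:evolution}

\subsection{Equivalence on shells}
The following is a version of \cite[Theorem 3.6]{B1} for rough coefficients.

\begin{prop}\label{prop:equiv}
\begin{enumerate}
\item[(a)] The solutions of \eqref{ODE} on $(a,b)$ are exactly the curves $\Tr_tu$, where $u\in H^1_\loc(\Omega_{a,b})$ solves \eqref{PDE} and $F(\cdot,u)\in L^r_\loc(\Omega_{a,b})$.
\item[(b)] Let $F=-Vu$ with $V\in L^p(\Omega_{a,b})$ and $0<a<b$. The solutions on $[a,b]$ correspond to the solutions $u\in H^1(\Omega_{a,b})$ of \eqref{LPDE}, and the norms $\|u\|_{H^1}$ and $\sup_t\|(f,g)\|_\cH$ are equivalent. A solution that vanishes at one time is zero.
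\item[(c)] If, in addition, $V$ is continuous, then every solution belongs to $C^0\big((a,b),H^{3/2}\oplus H^{1/2}\big)\cap C^1\big((a,b),\cH\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The conditions $f\in H^1_\loc$ and $u\in H^1_\loc$ are equivalent. By the chain rule, the first equation in \eqref{ODE} says that $g=(\nu\cdot\nabla u)\circ\varphi_t$ almost everywhere. Test the second equation against $a_t(v\circ\varphi_t)$ with $v\in C^1_c(\Omega_{a,b})$. Using \eqref{firstvar} and the identity $(\p_t-T_t)(v\circ\varphi_t)=\sigma_t(\p_\nu v)\circ\varphi_t$, it becomes
\[
\int_a^b\!\int_\pO\Big[\p_\nu u\cdot\p_\nu v+\nabla^\pOt u\cdot\nabla^\pOt v-F(\cdot,u)\cdot v\Big]\circ\varphi_t\;\sigma_ta_t\,d\mu\,dt=0,
\]
where $d\mu$ is surface measure. This is the weak form of \eqref{PDE}.

It remains to check that the normal derivative \eqref{green} agrees with $\nu\cdot\nabla u$ for almost every $t$. For $\zeta\in C_c(a,b)$ let $Z(x)=\int_{\sqrt{\psi(x)}}^b\zeta$. Green's formula and the coarea formula give
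\[
\int\zeta(t)\langle a_tg(t),v\circ\varphi_t\rangle\,dt=\int Z(\nabla u\cdot\nabla v+\Delta u\cdot v)=-\int v\cdot(\nabla Z\cdot\nabla u)=\int\zeta(t)\int_\pOt v\cdot(\nu\cdot\nabla u)\,dt,
\]
as required. Two continuous curves that agree almost everywhere are equal, so (a) follows.

(b) Let $(f,g)$ be a solution on $[a,b]$, and let $m=\sup_t\|(f,g)\|_\cH$. The coarea formula gives $\|u\|_{L^2}\leq Cm$. On $S=\Omega_{a',b'}$, with $a'>a$ and $b'<b$ near the endpoints, Green's formula gives
\[
\int_S|\nabla u|^2\leq Cm^2+\int_S|V||u|^2.
\]
Split $V$ into a bounded part and a part that is small in $L^p$. The Sobolev inequality, which is uniform in $a'$ and $b'$, then bounds the last term by $\frac12\int_S|\nabla u|^2+C\int_S|u|^2$. Hence $\|u\|_{H^1(\Omega_{a,b})}\leq Cm$. The converse follows from the trace estimates and the continuity of $\Tr_tu$. If $\Tr_cu=0$, extend the part of $u$ on either side of $\pO_c$ by zero across $\pO_c$, and apply (UC).

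(c) Now $u\in H^2_\loc$, so $(f,g)$ is continuous in $H^{3/2}\oplus H^{1/2}$. The right-hand side of \eqref{ODE} is therefore continuous in $\cH$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:remove}}
We begin with \eqref{rates}. For $v\in H^k(\Omega_b)$ and small $t$ we have
\[
\|v^t\|_{L^2(D_t)}\leq C\rho_k(t)\|v\|_{H^k},\qquad k=0,1,2.
\]
This follows from $\|v^t\|_{L^2(D_t)}\leq Ct^{-n/s}\|v\|_{L^s}$ and the Sobolev embedding. When $n=2k$ we use the standard bound $\|v\|_{L^s}\leq Cs^{1/2}\|v\|_{H^{n/2}}$ with $s=|\log t|$. Since $t^2\rho_0\leq Ct\rho_1\leq C\rho_2$, the estimates \eqref{trace2} give
\[
\|f(t)\|_{3/2}\leq C\rho_2(t)\|u\|_{H^2},\qquad \|g(t)\|_{1/2}\leq C\rho_1(t)\|u\|_{H^2}.
\]
For smooth $u$ the left-hand sides are bounded. By density, $O(\rho_k)$ improves to $o(\rho_k)$ whenever $\rho_k\to\infty$. A regular solution is in $H^2$ near the origin, so \eqref{rates} holds, and (a) implies (b) and (c).

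Conversely, suppose that $F(\cdot,u)$ is square integrable near the origin. Subtract its Newtonian potential and apply the Laurent expansion to the harmonic remainder. Near the origin this gives
\[
u=u_1+c\,\Gamma(|x|)+v,
\]
where $u_1\in H^2$ solves $-\Delta u_1=F(\cdot,u)$, and $v=\sum_{l\geq1}|x|^{2-n-l}Y_l(x/|x|)$ is harmonic on $\Rp$, with $Y_l$ a spherical harmonic of degree $l$.

Suppose $v\neq0$. Let $(f_v,g_v)=\Tr_tv$ and $I=\int_{\bbR^n\setminus\Omega_t}|\nabla v|^2$. The complement of $\Omega_t$ contains $\{|x|>Ct\}$, so orthogonality of spherical harmonics gives $I\geq c't^{-n}$ with $c'>0$. Since $v$ has zero flux, for every constant $m$ we have
\[
I=-\langle a_tg_v,f_v-m\rangle\leq Ct^{n-1}\|g_v\|_{-1/2}\|f_v-m\|_{1/2}.
\]
For a suitable $m$, the Poincar\'e and trace inequalities on $\Omega_{t,2t}$ give $\|f_v-m\|_{1/2}\leq Ct^{1-n/2}I^{1/2}$. Hence $\|g_v\|_{-1/2}\geq c''t^{-n}$. On the other hand, \eqref{green} gives $\|g_v\|_{-1/2}\leq Ct^{-n/2}I^{1/2}$, so the choice $m=0$ yields $\|f_v\|_{1/2}\geq c''t^{1-n}$.

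The two components of $\Tr_t\Gamma(|x|)$ have norms comparable to $\Gamma(t)$ and $t^{1-n}$; the lower bound for the second follows by computing the flux. By \eqref{rates}, those of $\Tr_tu_1$ are $o(\Gamma(t))$ and $o(t^{1-n})$. Either (b) or (c) therefore forces first $v=0$ and then $c=0$. This proves (a).

For optimality, note that every $u\in H^2(\Omega)$ gives a regular solution, with $F(x,z)=-\Delta u(x)$. By the uniform boundedness principle, it suffices to find functions, depending on $t$ and bounded in $H^2(\Omega)$, with $\|f(t)\|_{1/2}\geq c\rho_2(t)$ or $\|g(t)\|_{-1/2}\geq c\rho_1(t)$. Let $\chi\in C^\infty_c(\bbR^n)$ equal $1$ on a large ball. For $f$ take
\[
1\quad(n\leq3),\qquad |\log t|^{-1/2}\log(|x|^2+t^2)\quad(n=4),\qquad t^{2-n/2}\chi(x/t)\quad(n\geq5).
\]
For $g$ take $|\log t|^{-1/2}x_1\log(|x|^2+t^2)$ if $n=2$, and $t^{1-n/2}x_1\chi(x/t)$ if $n\geq3$. \qed

\section{Exponential dichotomies}\label{sec:dichotomy}

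\subsection{A weighted Green's operator}
Fix $\alpha$ with $-\alpha\notin\Sigma$, and an admissible pair of rates. For a function $u$ and a distribution $\xi$ on $\Rp$ set
\[
[u]_j=e^{\alpha j}\|u(e^j\cdot)\|_{H^1(A_0)},\qquad [\xi]_j^*=e^{(\alpha+2)j}\|\xi(e^j\cdot)\|_{H^{-1}(A_0)}.
\]
Let $\cX=\cX_\alpha$ and $\cY$ be the Hilbert spaces on which these sequences are square summable. Compactly supported elements are dense in both. The H\"older and Sobolev inequalities give
\begin{equation}\label{mult}
[Vu]_j^*\leq C_1\omega_j[u]_j.
\end{equation}
Define $\kappa_0(m)=e^{\eta^um}$ for $m\leq0$ and $\kappa_0(m)=e^{-\eta^sm}$ for $m\geq0$.

\begin{lemma}\label{lem:G0}
The operator $-\Delta\colon\cX\to\cY$ is an isomorphism, and its inverse $G_0$ satisfies
\begin{equation}\label{G0}
[G_0\xi]_j\leq C_0\sum_k\kappa_0(j-k)[\xi]_k^*.
\end{equation}
\end{lemma}

\begin{proof}
Each spherical harmonic coefficient of a harmonic $u\in\cX$ is a combination of $|x|^l$ and $|x|^{2-n-l}$, or of $1$ and $\log|x|$, and is $O(|x|^{-\alpha})$ at both $0$ and $\infty$. So it vanishes, and $\Delta$ is injective.

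Choose $\chi\in C^\infty_c(A_0)$ such that the functions $\chi_k=\chi(e^{-k}\cdot)$ sum to $1$. Let $w$ be the Newtonian potential of $\chi\xi$. On any fixed ball its $H^1$ norm is at most $C[\xi]_0^*$. For $|x|<e^{-1}$ it is a series of homogeneous harmonic functions of degrees $\mu\geq0$. For $|x|>e$ it is such a series with degrees $\mu\leq2-n$, with a logarithm in degree $0$ if $n=2$.

Subtract from $w$ the terms of the first series with $\mu<-\alpha$ and the terms of the second with $\mu>-\alpha$. There are finitely many, each of size at most $C[\xi]_0^*$ on $A_0$, and at most one of the two series contributes. The result $w'$ solves $-\Delta w'=\chi\xi$ on $\Rp$. It is $O(|x|^{\mu^+})$ at $0$ and $O(|x|^{\mu^-})$ at $\infty$, with corresponding bounds for the gradient and constants at most $C[\xi]_0^*$. A logarithmic factor appears only if $n=2$ and $\mu^\pm=0$, and it is absorbed by the strict inequality in \eqref{admissible}. Thus $[w']_j\leq C\kappa_0(j)[\xi]_0^*$.

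Treat each $\chi_k\xi$ in the same way after a dilation, and sum over $k$. This gives a solution satisfying \eqref{G0}, which lies in $\cX$ by Young's inequality.
\end{proof}

For $\eps>0$ let $V_2$ be the restriction of $V$ to the set where $|x|>\eps$ and $|V|<1/\eps$, and let $V_1=V-V_2$. Let $\eps_j\leq\omega_j$ be the numbers in Hypothesis \ref{hyp:V} for $V_1$. That hypothesis and dominated convergence show that $\eps_*=\sup_j\eps_j\to0$ as $\eps\to0$. By Rellich's theorem $V_2\colon\cX\to\cY$ is compact. By \eqref{mult}, so is $V$. Hence $-\Delta+V$ is Fredholm of index zero. We now make it invertible without changing it on $\Omega_2$.

\begin{lemma}\label{lem:R}
Let $U$ be a ball with closure disjoint from $\overline{\Omega_2}$. There is a finite rank operator $R$, with integral kernel in $C^\infty_c(U\times U)$, such that $\cL=-\Delta+V+R\colon\cX\to\cY$ is invertible.
\end{lemma}

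\begin{proof}
Let $u_1,\dots,u_d$ be a basis of the kernel of $-\Delta+V$. A functional on $\cY$ is determined by its action on compactly supported elements, where it is represented by a function in $H^1_\loc(\Rp)$. So the annihilator of the range has a basis $v_1,\dots,v_d$ of such functions, and they solve $\Delta v_i=V^Tv_i$.

By (UC), each of the two families remains linearly independent on $U$. Choose $u_i^*,v_i^*\in C^\infty_c(U)$ with $\int u_i\cdot u_j^*=\int v_i\cdot v_j^*=\delta_{ij}$, and set $Ru=\sum_i(\int u\cdot u_i^*)v_i^*$. If $\cL u=0$, pairing with $v_j$ gives $\int u\cdot u_j^*=0$ for all $j$. Then $Ru=0$, so $u$ is a combination of the $u_i$, and thus $u=0$. Since $\cL$ has index zero, it is invertible.
\end{proof}

Let $\langle j,k\rangle$ be the set of integers between $j$ and $k$, endpoints included, and define
\[
\kappa(j,k)=\kappa_0(j-k)e^{MS(j,k)},\qquad S(j,k)=\sum_{i\in\langle j,k\rangle}\eps_i.
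\]

\begin{lemma}\label{lem:G}
For suitable $M$ and $\eps$, the operator $G=\cL^{-1}$ satisfies $[G\xi]_j\leq C\sum_k\kappa(j,k)[\xi]_k^*$.
\end{lemma}

\begin{proof}
Let $\eta=\eta^u+\eta^s$, and suppose $M\eps_*\leq\min\{1,\eta/4\}$. If $i$ is at distance $d$ from $\langle j,k\rangle$, then
\[
\kappa_0(j-i)\kappa_0(i-k)=e^{-\eta d}\kappa_0(j-k),\qquad S(j,i)+S(i,k)\leq S(j,k)+(2d+1)\eps_*.
\]
Therefore
\begin{equation}\label{submult}
\kappa(j,i)\kappa(i,k)\leq e^{1-\eta d/2}\kappa(j,k).
\end{equation}
Moreover, $M\eps_ie^{MS(i,k)}\leq e\big(e^{MS(i,k)}-e^{M(S(i,k)-\eps_i)}\big)$, and the right-hand side telescopes when summed over $i\in\langle j,k\rangle$. Using \eqref{submult} for the other values of $i$, we obtain
\[
\sum_i\kappa_0(j-i)\,\eps_i\,\kappa(i,k)\leq\Big(\frac eM+C_\eta\eps_*\Big)\kappa(j,k).
\]
Choose $M$ large and then $\eps$ small, so that the factor in parentheses is at most $(2C_0C_1)^{-1}$ and $\|G_0V_1\|_{B(\cX)}\leq\frac12$. By \eqref{G0}, \eqref{mult} and induction on the terms of the Neumann series,
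\[
G_1=(-\Delta+V_1)^{-1}=\sum_{m\geq0}(-G_0V_1)^mG_0
\]
satisfies the asserted bound with $C=2C_0$.

Put $W=V_2+R$. The two resolvent identities give $G=G_1-G_1W'G_1$, where $W'=W-WGW$. There is an integer $J$ such that $[W'u]_i^*=0$ for $|i|>J$ and $\|W'u\|_\cY\leq C\sum_{|i'|\leq J}[u]_{i'}$. For $|i|,|i'|\leq J$, \eqref{submult} gives $\kappa(j,i)\kappa(i',k)\leq C\kappa(j,k)$. So $G_1W'G_1$ satisfies the bound too.
\end{proof}

\subsection{Dichotomy subspaces}\label{sec:construct}
We now construct the dichotomy for $-\alpha\notin\Sigma$. For $t=e^\tau\leq1$ let $\cU(\tau)\subset\cH$ be the space of rescaled Cauchy data on $\pOt$ of functions $u\in\cX$ that solve $\cL u=0$ in $\Omega_{0,t}$. Define $\cS(\tau)$ in the same way, with the equation imposed on $\bbR^n\setminus\overline{\Omega_t}$. On $\Omega_{0,2}$ the equation $\cL u=0$ is just \eqref{LPDE}. An element of $\cU(\tau)\cap\cS(\tau)$ gives, by gluing, an element of $\ker\cL$. Hence $\cU(\tau)\cap\cS(\tau)=\{0\}$.

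\emph{The splitting.} Given $t=e^{\tau_0}$ and $z\in\cH$, let $(f,g)=(t^{-\alpha}z_1,t^{-1-\alpha}z_2)$. Let $\hat f$ equal $\cE_tf$ in $\Omega_t$ and $0$ outside. Define
\begin{equation}\label{transmission}
w=\hat f+G\xi,\qquad \xi(\phi)=\langle a_tg,\phi\circ\varphi_t\rangle-\int_{\Omega_t}\big(\nabla\hat f\cdot\nabla\phi+V\hat f\cdot\phi\big).
\end{equation}
Then $\cL w=0$ on each side of $\pOt$. By \eqref{green}, the interior Cauchy data of $w$ minus its exterior Cauchy data equal $(f,g)$. Let $h^u(\tau;\tau_0,z)$ be the rescaled Cauchy data of $w|_{\Omega_{0,t}}$ for $\tau\leq\tau_0$. Let $h^s(\tau;\tau_0,z)$ be those of $-w|_{\bbR^n\setminus\overline{\Omega_t}}$ for $\tau_0\leq\tau\leq0$.

By Proposition \ref{prop:equiv}, these are solutions of \eqref{RODE}. They take values in $\cU(\tau)$ and $\cS(\tau)$ respectively, and their sum at $\tau_0$ is $z$. Thus $\cH=\cU(\tau_0)\oplus\cS(\tau_0)$, and $P^u(\tau_0)z=h^u(\tau_0;\tau_0,z)$ is the projection onto the first summand.

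\emph{The estimates.} Let $k=\lfloor\tau_0\rfloor$. Both $\hat f$ and $\xi$ are supported in $\overline{\Omega_{t/2,t}}$, which meets $A_j$ only if $|j-k|\leq C$. By Lemma \ref{lem:flow}, \eqref{at} and the boundedness of $\omega_j$, we have $[\hat f]_j+[\xi]_j^*\leq C\|z\|_\cH$. Here and below, norms of $\hat f$ and $w$ are taken separately on the two sides of $\pOt$. Lemma \ref{lem:G} gives
\begin{equation}\label{wbound}
[w]_j\leq C\kappa(j,k)\|z\|_\cH.
\end{equation}
Apply \eqref{trace1} on the inner collar for $h^u$ and on the outer collar for $h^s$. This bounds each of them at time $\tau$ by $C\sum_{|j-\tau|\leq C}[w]_j$. Since $\eps_j\leq\omega_j$, we obtain \eqref{EDbound}.

\emph{Continuity.} Fix $t_0\leq1$. Choose $\zeta\in C^\infty_c(\Omega_{0,2})$ equal to $1$ near $\overline{\Omega_{t_0/2,t_0}}$, and let
\[
\Psi_t=\id+\zeta\,(\varphi_{t/t_0}-\id).
\]
As $t\to t_0$ this tends to the identity in $C^1$. So for $t$ near $t_0$ it is a diffeomorphism of $\bbR^n$ that maps $\Omega_{t_0}$ onto $\Omega_t$. It satisfies $\Psi_t\circ\varphi_{t_0}=\varphi_t$ on $\overline{\Omega_{1/2,1}}$, and it is the identity on $U$.

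Change variables by $\Psi_t$ in \eqref{transmission}. The interface becomes independent of $t$, and so does $\hat f$ up to the factor $t^{-\alpha}$. The bilinear form of $\cL$ changes only on the support of $\zeta$. There its principal coefficients converge uniformly, and its potential $(V\circ\Psi_t)\det D\Psi_t$ converges to $V$ in $L^p$. Also $a_t\to a_{t_0}$ in $C^1$. Hence the transformed operator converges to $\cL$ in the norm of $B(\cX,\cY)$, and its inverse converges to $G$. The map $z\mapsto\xi$ and the trace formula \eqref{green} converge in operator norm for the same reasons. Thus $P^u$ is norm continuous. This completes the construction and proves Theorem \ref{thm:ED}(a).

\emph{The limit.} Let $P^u_0$ and $w_0$ be the objects constructed above for $V=0$ and $R=0$. Then $w-w_0=-G_0(V+R)w$. For $|j-k|\leq C$, the estimates \eqref{G0}, \eqref{submult} and \eqref{wbound} give
\[
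[w-w_0]_j\leq C\sum_ie^{-\eta|i-k|/2}\big(\omega_i+\mathbf 1_{\{|i|\leq J\}}\big)\|z\|_\cH.
\]
The sum tends to $0$ as $k\to-\infty$. The term $Vw$ in \eqref{green} contributes at most $C\sum_{|j-k|\leq C}\omega_j\|z\|_\cH$ to the rescaled data. Therefore
\begin{equation}\label{limit}
\|P^u(\tau)-P^u_0(\tau)\|\to0\qquad\text{as }\tau\to-\infty.
\end{equation}
After a dilation, $P^u_0(\log t)$ is given by the transmission problem for $\Delta$ across $\Phi_t(\pO)$, with area factor $t^{1-n}a_t$. The continuity argument, with $\Phi_t\circ\Phi_0^{-1}$ in place of $\varphi_{t/t_0}$, shows that it converges to the projection for the ellipsoid $\Phi_0(\pO)$. This proves Theorem \ref{thm:ED}(b).

\subsection{Uniqueness of the unstable subspace}
Definition \ref{def:ED} does not say that the projections commute with the evolution of an arbitrary solution. To rule out dichotomies, we need to know that this is automatic.

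\begin{lemma}\label{lem:rep}
Let $V\in L^p_\loc(\overline\Omega\setminus\{0\})$, and suppose that \eqref{RODE} has an exponential dichotomy. If $h$ is a solution on $[a,b]\subset(-\infty,0]$, then for $a\leq\tau\leq b$,
\begin{equation}\label{rep}
P^s(\tau)h(\tau)=h^s(\tau;a,h(a)),\qquad P^u(\tau)h(\tau)=h^u(\tau;b,h(b)).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:equiv}, a solution is determined by its value at one time, and solutions with matching endpoint values can be concatenated. For $a<b<0$ let $B[a,b]$ be the space of solutions $k$ on $(-\infty,0]$ with $P^s(a)k(a)=0$ and $P^u(b)k(b)=0$. Such a $k$ equals $h^u(\cdot\,;a,k(a))$ to the left of $a$ and $h^s(\cdot\,;b,k(b))$ to the right of $b$. In particular, $B[a',b']\subset B[a,b]$ when $[a',b']\subset[a,b]$. We claim that $B[a,b]=\{0\}$.

First, this space is finite-dimensional. Let $u$ correspond to $k\in B[a,b]$, and let $S=\Omega_{e^a,e^b}$ and $S'=\Omega_{e^{a-1},1}$. Then
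\[
\|u\|_{H^1(S')}\leq C\sup_{[a-1,0]}\|k\|_\cH\leq C\sup_{[a,b]}\|k\|_\cH\leq C\|u\|_{H^1(S)}\leq C\|u\|_{L^2(S')}.
\]
The first and third inequalities come from Proposition \ref{prop:equiv}(b), the second from the dichotomy, and the last is Caccioppoli's inequality. Rellich's theorem gives finite dimension.

Next, $B[a,b]=B[a,c]+B[c,b]$ for $a<c<b$. Indeed, given $k\in B[a,b]$, let $k_1$ equal $h^u(\cdot\,;c,k(c))$ to the left of $c$ and $k-h^s(\cdot\,;c,k(c))$ to the right. Then $k_1\in B[c,b]$ and $k-k_1\in B[a,c]$.

If $B[a,b]\neq\{0\}$, repeated bisection gives nested intervals $[a_m,b_m]$, shrinking to a point $c$, with $B[a_m,b_m]\neq\{0\}$. These nested finite-dimensional spaces contain a common $k\neq0$. By continuity $P^s(c)k(c)=P^u(c)k(c)=0$. So $k(c)=0$, a contradiction. This proves the claim.

Now let $h$ be as in the statement, and put $k=h-h^s(\cdot\,;a,h(a))$, so that $P^s(a)k(a)=0$. For $a<c<b$, the restriction of $k-h^u(\cdot\,;c,k(c))$ to $[a,c]$ extends to an element of $B[a,c]$, and therefore vanishes. Thus $P^s(c)k(c)=0$, and by continuity this also holds at $c=b$. This is the first identity in \eqref{rep}. It gives $k(b)=P^u(b)h(b)$, and the second identity follows by uniqueness.
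\end{proof}

If $h$ is a bounded solution on $(-\infty,\tau_0]$, then \eqref{rep} gives $\|P^s(\tau_0)h(\tau_0)\|\leq Ke^{-\eta^s(\tau_0-a)}\|h(a)\|\to0$ as $a\to-\infty$. Conversely, every element of $\ran P^u(\tau_0)$ lies on a bounded backward solution. This proves Theorem \ref{thm:unstable}(a). In particular, every dichotomy with $-\alpha\notin\Sigma$ has $\ran P^u(\tau)=\cU(\tau)$.

\subsection{Relation to the Cauchy data space}
\begin{proof}[Proof of Theorem \ref{thm:unstable}(b)]
We indicate the dependence on $\alpha$ by a subscript. Changing $\alpha$ multiplies rescaled data at a given time by a scalar, so $\cU_\alpha(\tau)\subset\cU_{\alpha'}(\tau)$. It follows that $\Pi(\tau)=P^s_\alpha(\tau)P^u_{\alpha'}(\tau)$ is a projection onto $\cU_{\alpha'}(\tau)\cap\cS_\alpha(\tau)$, which is a complement of $\cU_\alpha(\tau)$ in $\cU_{\alpha'}(\tau)$.

By gluing, this intersection consists of the data of the space $\cZ$ of solutions of $\cL_\alpha u=0$ on $\Rp$ that belong to $\cX_{\alpha'}$ near $0$ and to $\cX_\alpha$ near $\infty$. If $u\in\cZ$ has zero data on $\pOt$, then it vanishes in $\Omega_{0,t}$. So it lies in $\cX_\alpha$, and is zero because $\cL_\alpha$ is injective. Hence $\Pi(\tau)$ has rank $\dim\cZ$ for every $\tau$.

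For $V=0$ and $R=0$, the space $\cZ$ is spanned by the harmonic functions of degrees $\mu\in(-\alpha',-\alpha)$, and has dimension $N\sum d_\mu$. By \eqref{limit}, for very negative $\tau$ the projection $\Pi(\tau)$ is at distance less than $1$ from the corresponding projection for $V=0$. The two therefore have the same rank.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:ED}]
Replacing $\alpha$ by $\alpha+\delta$ multiplies solutions by $e^{\delta\tau}$. A dichotomy for $\alpha$ is therefore one for $\alpha+\delta$, with the same projections, whenever $-\eta^u<\delta<\eta^s$. If a dichotomy existed with $-\alpha\in\Sigma$, we would have $E^u_{\alpha-\delta}(t)=E^u_{\alpha+\delta}(t)$ for small $\delta>0$, contradicting Theorem \ref{thm:unstable}(b). A rate exceeding a bound in \eqref{admissible} would give a dichotomy for the parameter $-\mu^+$ or $-\mu^-$, which has just been excluded.
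\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}(c) and (d)]
Let $\alpha=(n-2)/2$ if $n\geq3$, and $-1<\alpha<0$ if $n=2$. Suppose $u\in\cX_\alpha$ solves \eqref{LPDE} in $\Omega_{0,t}$. Then $u\in H^1(\Omega_t)$. Also $Vu\in L^1(\Omega_t)$, because $\|Vu\|_{L^1(A_j)}\leq Ce^{(n-2-\alpha)j}\omega_j[u]_j$. Cutting off a test function at distance $\delta$ from the origin produces an error of at most $C\delta^{n/2-1}\|\nabla u\|_{L^2(|x|<2\delta)}+o(1)$, which tends to $0$. So $u\in K_t$, and $E^u_\alpha(t)\subset\Tr_t(K_t)$.

Let $n\geq3$ and $u\in K_t$. The Sobolev inequality shows that $[u]_j$ is bounded as $j\to-\infty$ for this $\alpha$. By \eqref{trace1} and part (a), $\Tr_tu\in E^u_\alpha(t)$. So the two spaces agree for $\alpha=(n-2)/2$. By part (b) they agree precisely for $0<\alpha<n-2$.

Let $n=2$ and $V\in L^p(\Omega)$. Any $u\in K_t$ lies in $W^{2,r}$ near the origin. The Sobolev embeddings give $\|u(e^j\cdot)-u(0)\|_{H^1(A_0)}\leq Ce^{(2-2/r)j}$. By parts (a) and (b), $\Tr_tu\in E^u_{\alpha'}(t)$, and $\Tr_tu\in E^u_\alpha(t)$ if $u(0)=0$. So the first inclusion in (d) has codimension at most $N$.

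For the second, part (b) allows us to assume $0<\alpha'<2/r-2/p$. A solution $u\in\cX_{\alpha'}$ then satisfies $\|Vu\|_{L^r(A_j)}\leq Ce^{(2/r-2/p-\alpha')j}$, so $Vu\in L^r$ near the origin. Subtracting a Newtonian potential in $W^{2,r}$ leaves a harmonic function that is $O(|x|^{-\alpha'})$. This is the sum of a smooth function and $c\log|x|$, where $c\in\bbC^N$ depends linearly on $u$. If $c=0$, then $u\in K_t$. So this inclusion also has codimension at most $N$. By part (b) the two codimensions add up to $2N$, so both equal $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $(\alpha_m)$ be a sequence that contains every rational number infinitely often, and put $c_m=\alpha_m(\alpha_m+2-n)$. Choose intervals $I_m\subset(-\infty,-|c_m|-1)$ of length $m$, at mutual distance at least $1$. Let $V=c_m|x|^{-2}$ where $\log\sqrt\psi\in I_m$, and extend $V$ continuously so that $|V|\leq C(1+|\log|x||)|x|^{-2}$. Then $V\in L^s(\Omega)$ for all $s<n/2$.

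If there is a dichotomy for some $\alpha$, then there is one for a nearby rational $\alpha$. For each $m$ with $\alpha_m=\alpha$, the function $|x|^{-\alpha}$ gives a solution $h$ on $I_m$. By Lemma \ref{lem:flow}, $c\leq\|h\|_\cH\leq C$ with positive constants independent of $m$. At the midpoint of $I_m$, \eqref{rep} gives $c\leq CK(e^{-\eta^sm/2}+e^{-\eta^um/2})$. This fails for large $m$.
\end{proof}

\begin{rem}
The factor $e^{M\Lambda}$ in \eqref{EDbound} cannot be omitted in general. For $n\geq3$ and large $b$, the function $u=\log(b/|x|)$ solves \eqref{LPDE} with $V=(2-n)/(|x|^2u)\in L^{n/2}(\Omega)$. For $0<\alpha<n-2$ its rescaled data lie in the unstable subspace, but have norm comparable to $|\tau|e^{\alpha\tau}$ as $\tau\to-\infty$.
\end{rem}

\subsection{Application to semilinear equations}
\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
We use the Brezis--Kato theorem \cite{BK}, \cite[Lemma B.3]{St}: an $H^1$ function with $|\Delta u|\leq a(x)(1+|u|)$ and $a\in L^{n/2}_\loc$ belongs to $L^s_\loc$ for all $s<\infty$. Under our growth condition, it shows that any $H^1$ solution of \eqref{PDE} near the origin lies in $W^{2,s}$ there for all $s<\infty$. Such a solution is regular and $C^1$, so its Cauchy data are bounded. This proves necessity.

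The function $u=\Theta(|x|)$ satisfies $|\Delta u|\leq Cu^q$ for small $x\neq0$. It solves \eqref{PDE} there with $F=c(x)|z|^q$ and $c$ bounded, and $\|f\|_{1/2}+t\|g\|_{-1/2}=O(\Theta)$. It is unbounded, hence not regular. So $o$ cannot be replaced by $O$.

For sufficiency, let $\beta=2/(q-1)$ and $v=t^\beta u^t$, so that $|\Delta v|\leq C(t^{\beta+2}+|v|^q)$. Put
\[
\delta=t^{\beta+2}+t^\beta\sup_{t/2\leq s\leq t}\big(\|f(s)\|_{1/2}+s\|g(s)\|_{-1/2}\big).
\]
Then $\delta=o(t^\beta\Theta(t))$, and in particular $\delta\to0$.

For $t/2<s\leq t$ let $S_s=t^{-1}\Omega_{t/2,s}$ and $y(s)=\delta+\|\nabla v\|_{L^2(S_s)}$. Extend $v|_{S_s}$ across both boundary components using $\cE$. The Sobolev inequality on $\bbR^n$ then gives $\|v\|_{L^{2n/(n-2)}(S_s)}\leq Cy$, uniformly in $s$ and $t$. Since $q+1\leq2n/(n-2)$, Green's formula gives $y^2\leq C\delta y+Cy^{q+1}$. The function $y$ is continuous and tends to $\delta$ as $s\to t/2$. For small $t$ we conclude that $y(t)\leq C\delta$. Hence
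\begin{equation}\label{small}
t^2\big\||u^t|^{q-1}\big\|_{L^{n/2}(S_t)}=\big\||v|^{q-1}\big\|_{L^{n/2}(S_t)}\leq C\delta^{q-1}.
\end{equation}

Fix $b<\min\{1,T\}$. On $\Omega_{0,b}$ the vector $(u,1)$ solves \eqref{LPDE} with
\[
V=-\begin{pmatrix}\mathbf 1_{\{|u|\geq1\}}F(x,u)/u&\mathbf 1_{\{|u|<1\}}F(x,u)\\0&0\end{pmatrix},\qquad |V|\leq C(1+|u|^{q-1}).
\]
Set $V=0$ outside $\Omega_b$. By \eqref{small}, Hypothesis \ref{hyp:V} holds. More precisely, in the three cases defining $\Theta$, the sequence $\omega_j$ decays geometrically, is $o(1/|j|)$, and is $o(1)$. With $t=e^\tau$ and $\tau_0=\log b$, the factor $e^{M\Lambda(\tau,\tau_0)}$ is therefore $O(1)$, $|\log t|^{o(1)}$ and $t^{-o(1)}$, respectively.

Take $\alpha\in(0,n-2)$ and the admissible rate $\eta^s=n-2-\alpha$. Let $h$ be the rescaled Cauchy data of $(u,1)$. By \eqref{rep} and \eqref{EDbound},
\[
\|P^s(\tau_0)h(\tau_0)\|_\cH\leq e^{M\Lambda(\tau,\tau_0)}\,o\big(t^{n-2}\Theta(t)\big)\qquad\text{as }t\to0.
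\]
The right-hand side tends to $0$ in all three cases, so $h(\tau_0)\in\ran P^u(\tau_0)$. By Theorem \ref{thm:unstable}(c) and uniqueness, $(u,1)\in K_b$. Thus $u$ is an $H^1$ solution of \eqref{PDE} on $\Omega_b$, and it is regular by the first paragraph.
\end{proof}

Finally, the eigenvalue criterion of \cite[Corollary 6.7]{B1} no longer needs a dichotomy as a hypothesis. Let $n\geq3$, $V\in L^{n/2}(\Omega)$ and $0<\alpha<n-2$, and form $E^u_\alpha(t)$ with the potential $V-\lambda$. Since $\Tr_t$ is injective on $K_t$, Theorem \ref{thm:unstable}(c) shows that the geometric multiplicity of $\lambda$ as a Dirichlet eigenvalue of $-\Delta+V$ on $\Omega_t$ equals
\[
\dim\Big(E^u_\alpha(t)\cap\big(\{0\}\oplus H^{-1/2}(\pO)\big)\Big).
\]

\end{document}
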